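\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\di}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gr}{\nabla}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[An energy proof of the order of vanishing estimate]{An energy proof of the
order of vanishing estimate for planar elliptic equations with singular lower order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Davey--Wang estimate for the order of vanishing of real
solutions to $-\di(A\gr u+W_1u)+W_2\cdot\gr u+Vu=0$ in the plane, where $A$ is bounded,
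measurable and elliptic, and the lower order terms are singular. If these terms have size
$K$ and satisfy one sign condition, then a bounded, normalized solution obeys
\[
\norm{u}_{L^\infty(B_r)}\ge r^{CK}.
\]
The original theorem has the exponent $CK^{1+\eps}$, and it needs a second sign condition
and smallness of $W_2$ and $V$. A quantitative form of Landis' conjecture follows by scaling.
The main step is a three-circle theorem, proved by comparing the energy of a truncated
logarithm with the capacity of an annulus. The argument uses no Green's functions, higher
integrability, singular integrals or quasiconformal maps.

\medskip
\noindent{\bf Keywords:} Landis' conjecture; order of vanishing; distortion inequality; capacity

\noindent{\bf Mathematics Subject Classification:} 35B60, 35J15, 30C65
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the rate at which a real-valued solution to
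\begin{equation}\label{epde}
\cL u:=-\di(A\gr u+W_1u)+W_2\cdot\gr u+Vu=0
\end{equation}
can vanish at a point of $\R^2$. All coefficients are real and measurable. The matrix
$A=(a_{ij})$ need not be symmetric, and for some $\lambda,\Lambda>0$ it satisfies
\begin{equation}\label{ellip}
A(z)\xi\cdot\xi\ge\lambda|\xi|^2\quad\text{for all }\xi\in\R^2,
\qquad |a_{ij}(z)|\le\Lambda.
\end{equation}
We take $W_1\in L^{q_1}$, $W_2\in L^{q_2}$ and $V\in L^p$, with $q_1,q_2\in(2,\infty]$ and
$p\in(1,\infty]$. Solutions are weak solutions in $W^{1,2}_{\rm loc}$. We say that the
\emph{sign condition} holds in $\Omega$ if, for at least one index $i\in\{1,2\}$,
\begin{equation}\label{pos}
\int W_i\cdot\gr\zeta+V\zeta\ge0
\quad\text{for every nonnegative }\zeta\in C_c^\infty(\Omega).
\end{equation}
The open ball of radius $r$ about $z_0$ is $B_r(z_0)$. We write $B_r=B_r(0)$ and
$S_r=\partial B_r$.

The order of vanishing estimate is the following.

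\begin{thm}\label{OofV}
Let $0<b<d$ and $K\ge1$. Assume that \eqref{ellip} and the sign condition hold in $B_d$,
and that
\[
\norm{W_1}_{L^{q_1}(B_d)}\le K,\qquad \norm{W_2}_{L^{q_2}(B_d)}\le K,\qquad
\norm{V}_{L^p(B_d)}\le K^2.
\]
Let $u$ be a real-valued solution to \eqref{epde} in $B_d$ with
\begin{equation}\label{normal}
\norm{u}_{L^\infty(B_d)}\le\exp(C_0K),\qquad \norm{u}_{L^\infty(B_b)}\ge1.
\end{equation}
Then for $0<r\le\min\{b,1/2\}$,
\[
\norm{u}_{L^\infty(B_r)}\ge r^{CK},
\]
where $C$ depends on $\lambda$, $\Lambda$, $q_1$, $q_2$, $p$, $b$, $d$ and $C_0$.
\end{thm}

This contains the main theorem of Davey and Wang \cite[Theorem 1]{DW}, where $b$ and $d$
are particular radii determined by $\lambda$ and $\Lambda$. That theorem assumes
\eqref{pos} with $i=2$. It also assumes that $\int W_1\cdot\gr\zeta\ge0$ for $\zeta\ge0$ and
that the norms of $W_2$ and $V$ lie below certain constants smaller than $1$. Its conclusion
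is the lower bound $r^{CK^{1+\eps}}$. The sign condition is automatic if $W_2,V\equiv0$ or
if $W_1,V\equiv0$, so Theorems 2(a) and 3(a) of \cite{DW} are special cases as well.

Since no smallness is required, Theorem \ref{OofV} can be rescaled. This gives an estimate
at infinity for the full equation.

\begin{thm}\label{Landis}
Assume that \eqref{ellip} and the sign condition hold in $\R^2$, and that
$\norm{W_1}_{L^{q_1}}$, $\norm{W_2}_{L^{q_2}}$ and $\norm{V}_{L^p}^{1/2}$ are at most
$\alpha$, where $\alpha\ge1$. Set $\beta=\max\{1-2/q_1,\,1-2/q_2,\,1-1/p\}$. Let $u$ be a
real-valued solution to \eqref{epde} in $\R^2$ with $|u(z)|\le\exp(C_1|z|^\beta)$ and
$|u(0)|\ge1$. Then for $R\ge2$,
\[
\inf_{|z_0|=R}\norm{u}_{L^\infty(B_1(z_0))}\ge\exp(-CR^\beta\log R),
\]
where $C$ depends on $\lambda$, $\Lambda$, $q_1$, $q_2$, $p$, $\alpha$ and $C_1$.
\end{thm}

Taking $q_1=q_2=2p$ recovers Theorems 5 and 6(a) of \cite{DW}. Theorems 4(a) and 7(a) there
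follow by a change of unknown, given at the end of Section \ref{S6}. We do not treat the
separate endpoint results of \cite{DW} for drifts in $L^2$.

The exponent in Theorem \ref{OofV} is sharp: the harmonic function
$\operatorname{Re}(z/b)^n$ satisfies \eqref{normal} with $K=n$ and $C_0=\log(d/b)$, and it
vanishes to order $K$. The sign condition cannot simply be dropped. For $\Delta u=Vu$,
Kukavica and Xu \cite{KX} have constructed real solutions that satisfy all the other
hypotheses and vanish to order comparable to $K\sqrt{\log K}$.

Our proof begins like those of Kenig, Silvestre and Wang \cite{KSW}, of Davey, Kenig and
Wang \cite{DKW}, and of \cite{DW}. A positive solution $\phi$ of the adjoint equation produces
a divergence-free field, and with its stream function $v$ we form $w=\phi u+iv$. Positive
multipliers were used earlier for qualitative unique continuation by Alessandrini \cite{Ale}.
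In \cite{DW}, the next step is to apply the similarity principle to a Beltrami system for
$w$, followed by Hadamard's theorem on level sets of a fundamental solution. That step needs
$\gr\log\phi\in L^t$ for some $t>2$, whereas the natural bound is in $L^2$. Closing this gap
takes a reverse H\"older argument and interpolation, and it causes the loss of $K^\eps$.
The similarity principle can be used with $L^2$ coefficients, as Kenig and Wang showed
\cite{KW}, but the resulting exponent is quadratic in $K$.

We replace this part of the argument by Theorem \ref{3circle} below, which needs only the
$L^2$ bound and is linear in it. The idea is as follows. Suppose that $|w|\le e^{-M}$ on
$S_r$, and truncate $\log(1/|w|)$ at height $M$. By capacity, the truncation has energy at
least of order $M^2/\log(1/r)$. Integrating a Jacobian by parts bounds the same energy by $M$
times a flux through an outer circle, and on a well-chosen circle this flux is $O(K)$. Hence
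$M\le CK\log(1/r)$. The bounds for $\phi$, obtained in \cite{DW} from Green's functions, come
here from logarithmic test functions.

Several ingredients are borrowed. The inequality \eqref{dist} that we use for $w$ is the
heterogeneous distortion inequality of Kangasniemi and Onninen, and versions of Lemma
\ref{jacLem} and of the logarithmic Caccioppoli estimate appear in their work
\cite{KO1,KO2}. Energy bounds for $\log\log(1/|w|)$ were used by Manfredi and Villamor
\cite{MV} and by Onninen and Zhong \cite{OZ} to prove discreteness and openness. We choose
circles by the classical length--area method. Section \ref{S2} uses Stampacchia's level set
method \cite{Sta}, a test function of the kind used by Boccardo \cite{Boc}, and the argument
of \cite[Theorem 8.1]{GT}. Our contribution is to combine these devices with the flux and
capacity estimates into a direct proof of the order of vanishing bound.

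Among later related results, Logunov, Malinnikova, Nadirashvili and Nazarov \cite{LMNN} and
Le Balc'h and Souza \cite{LBS} treat $A=I$ and bounded lower order terms with no sign
condition. They use perforated domains and quasiconformal maps, and their exponents are
superlinear in $K$. For operators obeying the maximum principle, Sirakov and Souplet
\cite{SS} bound $\sup_{|z|=R}|u|$ from below in every dimension. Their estimate concerns
whole spheres and does not control the order of vanishing.

Sections \ref{S2} and \ref{S3} contain a maximum principle and the construction of the
multiplier. The three-circle theorem is proved in Section \ref{S4}, which is independent of
the rest. Theorems \ref{OofV} and \ref{Landis} are proved in Sections \ref{S5} and \ref{S6}.
Apart from standard properties of Sobolev functions, the proof of Theorem \ref{OofV} relies
only on the Lax--Milgram lemma and the Fredholm alternative.

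\section{Maximum principle}\label{S2}

In Sections \ref{S2}, \ref{S3} and \ref{S5}, the hypotheses of Theorem \ref{OofV} are in
force and constants depend only on the parameters listed there. Set
\[
q=\min\{q_1,q_2,2p,4\}>2,\qquad H=|W_1|+|W_2|+|V|^{1/2},
\]
so that $\norm{H}_{L^q(B_d)}\le CK$. The bilinear form of $\cL$ is
\[
\cB[f,\zeta]=\int A\gr f\cdot\gr\zeta+fW_1\cdot\gr\zeta+\zeta W_2\cdot\gr f+Vf\zeta .
\]
It is bounded on $W^{1,2}$ of any ball in $B_d$, because $W^{1,2}\subset L^{2q/(q-2)}$.
The equation $\cL f=0$ means that $\cB[f,\zeta]=0$ for all test functions $\zeta$, and the
adjoint equation $\cL^*f=0$ means that $\cB[\zeta,f]=0$. Thus $\cL^*$ is obtained from $\cL$
by transposing $A$ and exchanging $W_1$ with $W_2$.

All of our pointwise bounds come from the next lemma.

\begin{lem}\label{levelLem}
Let $B\subset B_d$ be a ball and let $0\le g\in W^{1,2}_0(B)$ satisfy
\begin{equation}\label{level}
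\int_{\{g>t\}}|\gr g|^2\le C\int_{\{g>t\}}H^2\quad\text{for all }t\ge0.
\end{equation}
Then $\norm{g}_{L^\infty(B)}+\norm{\gr g}_{L^2(B)}\le CK$.
\end{lem}

\begin{proof}
The gradient bound is the case $t=0$. Let $m(t)=|\{g>t\}|$, $I(t)=\int(g-t)^+$ and
$\gamma=\frac12-\frac1q>0$. By H\"older's inequality, the Sobolev inequality
$\norm{f}_{L^2}\le\norm{\gr f}_{L^1}$ and \eqref{level},
\[
I(t)\le m(t)^{1/2}\norm{\gr(g-t)^+}_{L^1}\le m(t)\norm{\gr(g-t)^+}_{L^2}
\le\Theta\,m(t)^{1+\gamma},\qquad\Theta=CK.
\]
Since $I'=-m$ a.e., the function $(I/\Theta)^{\gamma/(1+\gamma)}$ has derivative at most
$-\gamma/((1+\gamma)\Theta)$ as long as it is positive. Its value at $t=0$ is at most
$|B_d|^\gamma$. Hence $I(t)=0$ for some $t\le CK$.
\end{proof}

\begin{lem}\label{maxLem}
Let $B\subset B_d$ be a ball and let $f\in W^{1,2}(B)$ solve $\cL f=0$ or $\cL^*f=0$ in $B$.
If $k>0$ and $f\le k$ on $\partial B$, then $g=\log\max\{f/k,1\}$ satisfies
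\[
\norm{g}_{L^\infty(B)}+\norm{\gr g}_{L^2(B)}\le CK.
\]
In particular $f\le e^{CK}k$ in $B$, and $f\le0$ in $B$ if $f\le0$ on $\partial B$.
\end{lem}

\begin{proof}
The statement is symmetric in $\cL$ and $\cL^*$, so we may assume that \eqref{pos} holds with
$i=2$. Let $f_1,f_2\in W^{1,2}(B)$, with one of them in $W^{1,2}_0(B)$, and suppose that
$f_1f_2\ge0$. Then $f_1f_2\in W^{1,q/(q-1)}_0(B)$, so by density \eqref{pos} applies to this
product. Therefore
\begin{equation}\label{signUse}
\cB[f_1,f_2]\ge\int\big(A\gr f_1+f_1(W_1-W_2)\big)\cdot\gr f_2 .
\end{equation}

Suppose that $\cL f=0$. For $t\ge0$, put $l=ke^t$ and
$\zeta=1/l-1/\max\{f,l\}\in W^{1,2}_0(B)$. Then $f\zeta\ge0$, and \eqref{signUse} gives
\[
0=\cB[f,\zeta]\ge\int_{\{g>t\}}A\gr g\cdot\gr g+(W_1-W_2)\cdot\gr g .
\]
This implies \eqref{level}, and Lemma \ref{levelLem} applies.

Suppose that $\cL^*f=0$. We show that $g=0$. Otherwise $\bar l=\esssup f\in(k,\infty]$.
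For $k<l<\bar l$, put $\zeta=(f-l)^+\in W^{1,2}_0(B)$, which is not identically zero.
Its gradient vanishes a.e.\ outside $E_l=\{l<f<\bar l\}$. Using $\cB[\zeta,f]=0$,
\eqref{signUse} and the Sobolev inequality, we get
\[
\lambda\norm{\gr\zeta}_{L^2}^2\le\int_{E_l}H\zeta|\gr\zeta|
\le C\norm{H}_{L^q(E_l)}\norm{\gr\zeta}_{L^2}^2 .
\]
This is impossible for $l$ close to $\bar l$, since $|E_l|\to0$ as $l\uparrow\bar l$.

The last assertion of the lemma follows by letting $k\to0$.
\end{proof}

\section{Positive multipliers}\label{S3}

\begin{lem}\label{phiLem}
There is a positive solution $\phi\in W^{1,2}(B_d)$ to $\cL^*\phi=0$ in $B_d$ with
\[
\norm{\log\phi}_{L^\infty(B_d)}+\norm{\gr\log\phi}_{L^2(B_d)}\le CK.
\]
\end{lem}

\begin{proof}
As a map from $W^{1,2}_0(B_d)$ to its dual, the principal part of $\cL^*$ is invertible by the
Lax--Milgram lemma. The lower order part is compact, because the embedding of
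$W^{1,2}_0(B_d)$ in $L^{2q/(q-2)}$ is compact. By Lemma \ref{maxLem}, $\cL^*$ is injective.
The Fredholm alternative therefore gives a solution $\phi$ with $\phi=1$ on $\partial B_d$.
Lemma \ref{maxLem}, applied to $-\phi$, shows that $\phi\ge0$. Applied to $\phi$ with $k=1$,
it gives both bounds for the positive part of $\log\phi$.

For the negative part, let $\eps>0$, $\phi_\eps=\phi+\eps$ and $g=(-\log\phi_\eps)^+$.
For $t\ge0$, let $\zeta=(1/\phi_\eps-e^t)^+$. Both $g$ and $\zeta$ belong to
$W^{1,2}_0(B_d)$. The function $\zeta$ vanishes outside $\{g>t\}$, and on that set
\[
\gr\phi=-\phi_\eps\gr g,\qquad \gr\zeta=\gr g/\phi_\eps,\qquad 0\le\zeta\le1/\phi_\eps .
\]
Since $0\le\phi\le\phi_\eps$, the identity $\cB[\zeta,\phi]=0$ yields
\[
\lambda\int_{\{g>t\}}|\gr g|^2\le\int_{\{g>t\}}H|\gr g|+H^2 .
\]
Thus \eqref{level} holds uniformly in $\eps$. Apply Lemma \ref{levelLem} and let $\eps\to0$,
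using Fatou's lemma for the gradient.
\end{proof}

\section{A three-circle theorem}\label{S4}

For $w=U+iv\in W^{1,2}$ with $U,v$ real, we write
\[
|\gr w|^2=|\gr U|^2+|\gr v|^2,\qquad J=\gr U\wedge\gr v,
\]
where $\xi\wedge\xi'=\xi_1\xi_2'-\xi_2\xi_1'$. Restrictions to circles are traces. Recall that
on almost every circle $S_\rho$, the trace of a Sobolev function is absolutely continuous and
its tangential derivative is bounded by the length of the gradient.

We start with an integration by parts. Formally, it expresses the fact that $d\arg w$ is a
closed form.

\begin{lem}\label{jacLem}
Let $w\in W^{1,2}(B_c)$ and $0<\delta<1$. Let $G\ge0$ be continuous on $[0,\infty)$, zero on
$[0,\delta]$, of class $C^1$ on $[\delta,1]$, and constant on $[1,\infty)$. Then for every
Lipschitz $\eta$ with compact support in $B_c$,
\[
\int_{\{\delta<|w|<1\}}\eta\,G'(|w|)\frac{J}{|w|}
\le\int_{\{|w|>\delta\}}G(|w|)\frac{|\gr w|}{|w|}\,|\gr\eta| .
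\]
\end{lem}

\begin{proof}
Put $\Psi(t)=G(t)/t^2$, $\psi=\Psi(|w|)$ and $X=U\gr v-v\gr U$. Since $\Psi$ and $t\Psi'$
are bounded, $\psi U$ and $\psi v$ lie in $W^{1,2}$. For $f_1,f_2\in W^{1,2}(B_c)$ we have
$\int\gr(\eta f_1)\wedge\gr f_2=0$, by smooth approximation. Apply this to the pairs
$(\psi U,v)$ and $(\psi v,U)$ and subtract:
\[
\int\eta\,(2\psi J+\gr\psi\wedge X)=-\int\psi\,\gr\eta\wedge X .
\]
Where $w\ne0$, we have $\gr|w|\wedge X=|w|J$. Hence
\[
2\psi J+\gr\psi\wedge X=\big(2\Psi(|w|)+|w|\Psi'(|w|)\big)J=G'(|w|)J/|w|
\]
where $|w|\notin\{0,\delta,1\}$. The left side vanishes a.e.\ on the remaining set, since
there $\gr|w|=0$ and $J=0$ a.e. The lemma follows from $|X|\le|w||\gr w|$.
\end{proof}

\begin{thm}\label{3circle}
Let $0<b<c$ and $\kappa,N\ge1$. Suppose that $w\in W^{1,2}(B_c)$ satisfies
\begin{equation}\label{dist}
|\gr w|^2\le\kappa J+h^2|w|^2\quad\text{a.e., where }\norm{h}_{L^2(B_c)}\le N.
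\end{equation}
Suppose also that $\norm{\gr w}_{L^2(B_c)}\le1$ and that
$\norm{w}_{L^\infty(S_\rho)}\ge e^{-N}$ for a.e.\ $\rho\in(b,c)$. Then for every
$s\in(0,b)$,
\[
\norm{w}_{L^\infty(S_s)}\ge(s/c)^{CN},
\]
where $C$ depends only on $\kappa$, $b$ and $c$.
\end{thm}

\begin{proof}
Let $\delta\in(0,1)$ be any number such that $|w|\le\delta$ on $S_s$. If there is none, we are
done. With $M=N+\log(1/\delta)$, it suffices to prove that $M\le CN\log(c/s)$. Define
\[
P=\min\Big\{M,\;N+\log^+\frac1{|w|}\Big\},\qquad
Q=\begin{cases}|\gr w|/|w|&\text{where }|w|>\delta,\\ 0&\text{elsewhere.}\end{cases}
\]
Then $N\le P\le M$, $|\gr P|\le Q\in L^2(B_c)$, and $P=M$ on $S_s$.

Let $f\in C^1([N,M])$ be decreasing with $f(M)=0$, and let $0\le\eta\le1$ be Lipschitz with
compact support in $B_c$. We claim that
\begin{equation}\label{key}
\int\eta\,|f'(P)|\,Q^2\le\kappa\int f(P)\,Q\,|\gr\eta|+2N^2\max|f'| .
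\end{equation}
On $\{\delta<|w|<1\}$, inequality \eqref{dist} gives $Q^2\le\kappa J/|w|^2+h^2$. We bound the
Jacobian term by Lemma \ref{jacLem} with $G(|w|)=f(P)$, for which $G'(|w|)=|f'(P)|/|w|$ on
this set. On $\{|w|\ge1\}$ we have $Q\le|\gr w|$. Since $\int h^2+\int|\gr w|^2\le2N^2$, the
claim follows. We use it with two choices of $f$.

\smallskip
\emph{Step 1: a circle with small flux.}
Let $c'=(b+c)/2$, and fix $\chi\in C_c^\infty(B_c)$ with $0\le\chi\le1$ and $\chi=1$ on
$B_{c'}$. With $f(t)=1/t-1/M$ and $\eta=\chi^2$, \eqref{key} gives
\[
\int\chi^2\frac{Q^2}{P^2}\le2\kappa\int\chi\frac QP|\gr\chi|+2 .
\]
By Young's inequality, $\int_{B_{c'}}Q^2/P^2\le C$. Hence $\int_{S_\rho}Q/P\le C$ for all
$\rho$ in a subset of $(b,c')$ of positive measure. Choose $\rho$ in this subset so that $w$
is absolutely continuous on $S_\rho$, $\max_{S_\rho}|w|\ge e^{-N}$, the tangential derivative
of $P$ is bounded by $Q$, and $\rho$ is a Lebesgue point of $t\mapsto\int_{S_t}Q$. These
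requirements exclude only a null set. Then $\log P$ has oscillation at most $C$ on $S_\rho$,
and $P\le2N$ at some point of $S_\rho$. Consequently
\begin{equation}\label{goodCircle}
P\le CN\ \text{ on }S_\rho,\qquad
\int_{S_\rho}Q\le\max_{S_\rho}P\int_{S_\rho}\frac QP\le CN .
\end{equation}

\smallskip
\emph{Step 2: the energy inside this circle.}
In \eqref{key}, take $f(t)=M-t$, and let $\eta$ be the radial function that decreases linearly
from $1$ to $0$ between $S_\rho$ and $S_{\rho+\eps}$. Letting $\eps\to0$ and using
\eqref{goodCircle} and $N\le M$, we obtain
\[
\int_{B_\rho}|\gr P|^2\le\int_{B_\rho}Q^2\le\kappa M\int_{S_\rho}Q+2N^2\le CMN .
\]

\smallskip
\emph{Step 3: capacity.}
We have $P=M$ on $S_s$ and $P\le CN$ on $S_\rho$. Integrate $\gr P$ along rays, average over
the angle, and apply the Cauchy--Schwarz inequality and Step 2:
\[
M-CN\le\frac1{2\pi}\int_{B_\rho\setminus B_s}\frac{|\gr P|}{|z|}
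\le C\Big(MN\log\frac cs\Big)^{1/2}\le\frac M2+CN\log\frac cs .
\]
Since $\log(c/s)\ge\log(c/b)>0$, this gives $M\le CN\log(c/s)$.
\end{proof}

\section{The proof of Theorem \ref{OofV}}\label{S5}

Let $\phi$ be the multiplier from Lemma \ref{phiLem}, and set $U=\phi u$. Both $u$ and $\phi$
are bounded, so for $\zeta\in C_c^\infty(B_d)$ the products $\phi\zeta$ and $u\zeta$ are
admissible test functions. Expanding the two forms gives
\[
0=\cB[u,\phi\zeta]-\cB[u\zeta,\phi]=\int F\cdot\gr\zeta,
\qquad F=\phi A\gr u-uA^T\gr\phi+\phi u(W_1-W_2).
\]
In terms of $U$,
\[
F=A\gr U+UY,\qquad Y=W_1-W_2-(A+A^T)\gr\log\phi,
\]
and $\norm{Y}_{L^2(B_d)}\le CK$ by Lemma \ref{phiLem}. Since $F\in L^2_{\rm loc}(B_d)$ is
divergence-free, there is a real $v\in W^{1,2}_{\rm loc}(B_d)$ with $F=(v_y,-v_x)$. It is
determined up to an additive constant, which we fix below. For $w=U+iv$, \eqref{ellip} gives
\[
J=F\cdot\gr U\ge\frac\lambda2|\gr U|^2-\frac1{2\lambda}|Y|^2U^2,\qquad
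|\gr w|^2=|\gr U|^2+|F|^2\le C|\gr U|^2+2|Y|^2U^2 .
\]
Therefore, with $\kappa=\kappa(\lambda,\Lambda)\ge1$ and $h=C|Y|$,
\begin{equation}\label{distU}
|\gr w|^2\le\kappa J+h^2U^2,\qquad \norm{h}_{L^2(B_d)}\le CK.
\end{equation}

We next bound $\gr w$. For $\chi\in C_c^\infty(B_d)$, we have
$\int\chi^2J=-2\int\chi UF\cdot\gr\chi$ because $\di F=0$. Since $|F|\le|\gr w|$,
\eqref{distU} and Young's inequality give
\[
\int\chi^2|\gr w|^2\le C\int U^2\big(|\gr\chi|^2+\chi^2h^2\big).
\]
Let $c=(b+d)/2$ and $0<r\le\min\{b,1/2\}$. Standard cutoff functions, the bound
$\phi\le e^{CK}$ and \eqref{normal} now show that, for some constant $C_2$,
\begin{equation}\label{gradBds}
\norm{\gr w}_{L^2(B_c)}\le e^{C_2K},\qquad
\norm{\gr w}_{L^2(B_{r/2})}\le e^{CK}\norm{u}_{L^\infty(B_r)} .
\end{equation}

By averaging over the radius, we find $s\in(r/4,r/2)$ such that $v$ is absolutely continuous
on $S_s$ and its oscillation there is at most
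\[
\int_{S_s}|\gr v|\le\frac4r\int_{B_{r/2}}|\gr v|\le C\norm{\gr w}_{L^2(B_{r/2})} .
\]
Fix the additive constant so that $v$ vanishes at a point of $S_s$. Then \eqref{gradBds} gives
\begin{equation}\label{inner}
\norm{w}_{L^\infty(S_s)}\le e^{CK}\norm{u}_{L^\infty(B_r)} .
\end{equation}

For $\rho\in(b,c)$, Lemma \ref{maxLem} applied to $\pm u$ in $B_\rho$ shows that
$1\le\norm{u}_{L^\infty(B_b)}\le e^{CK}\norm{u}_{L^\infty(S_\rho)}$. Since
$|w|\ge\phi|u|\ge e^{-CK}|u|$, it follows that
\begin{equation}\label{outer}
\norm{w}_{L^\infty(S_\rho)}\ge e^{-CK}\quad\text{for a.e. }\rho\in(b,c).
\end{equation}

By \eqref{distU}, \eqref{gradBds} and \eqref{outer}, the function $e^{-C_2K}w$ satisfies the
hypotheses of Theorem \ref{3circle} with $N=CK$. Together with \eqref{inner}, that theorem
gives
\[
\norm{u}_{L^\infty(B_r)}\ge e^{-CK}\Big(\frac r{4c}\Big)^{CK}.
\]
As $r\le1/2$, the right side is at least $r^{CK}$ after enlarging $C$. This proves
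Theorem \ref{OofV}. \qed

\section{Unique continuation at infinity estimates}\label{S6}

\begin{proof}[Proof of Theorem \ref{Landis}]
We use the scaling of Bourgain and Kenig \cite{BK}. Let $|z_0|=R\ge2$ and
$u_R(z)=u(z_0+Rz)$. This function solves \eqref{epde} with coefficients
\[
A(z_0+Rz),\qquad RW_1(z_0+Rz),\qquad RW_2(z_0+Rz),\qquad R^2V(z_0+Rz).
\]
Conditions \eqref{ellip} and \eqref{pos} are preserved. The norms of the three lower order
terms are multiplied by $R^{1-2/q_1}$, $R^{1-2/q_2}$ and $R^{2-2/p}$, so the bounds in Theorem
\ref{OofV} hold with $K=\alpha R^\beta$. Moreover
$\norm{u_R}_{L^\infty(B_3)}\le\exp(4C_1K)$, and $\norm{u_R}_{L^\infty(B_2)}\ge|u(0)|\ge1$.
(The value $u(0)$ refers to the continuous representative of $u$.) Theorem \ref{OofV} with
$b=2$, $d=3$ and $r=1/R$ gives
\[
\norm{u}_{L^\infty(B_1(z_0))}=\norm{u_R}_{L^\infty(B_{1/R})}
\ge\exp(-C\alpha R^\beta\log R).\qedhere
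\]
\end{proof}

\begin{rem}
In Theorems 4(a) and 7(a) of \cite{DW}, $A=I$, the lower order terms are bounded, $W_1$ is
weakly curl-free, and $V-W_1\cdot W_2\ge0$. Write $W_1=\gr\Phi$ with $\Phi(0)=0$, so that
$|\Phi(z)|\le\norm{W_1}_{L^\infty}|z|$. Testing \eqref{epde} with $e^\Phi\zeta$ shows that
$\tilde u=e^\Phi u$ solves
\[
-\Delta\tilde u+(W_1+W_2)\cdot\gr\tilde u+(V-W_1\cdot W_2)\tilde u=0 .
\]
This equation satisfies \eqref{pos} with $i=1$. The two results follow from Theorem
\ref{OofV} applied to $e^{dK}\tilde u$, with $2K$ in place of $K$, and from Theorem
\ref{Landis} applied to $\tilde u$.
\end{rem}

\end{document}
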